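# Reconstruction of the Proton Potential at Asymmetric Sites Using Deep Inelastic Neutron Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the momentum distribution measured by deep inelastic neutron scattering determines the wave function and potential of a proton at a site with no symmetry, up to translation and inversion. The potential may be any bounded function in a region of any size, provided it is harmonic outside that region. The harmonic part need not be known. The only exception arises when the three harmonic frequencies are proportional to coprime integers one of which is even, and uniqueness does fail for every such ratio. In the absence of a resonance, the anharmonicity may also extend to infinity along one axis if it decays faster than the harmonic ground state, and this rate is sharp. For a potential expanded in a finite basis, finitely many profiles suffice, with an error bounded by a power of the error in the data.

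## I. Introduction

Deep inelastic neutron scattering (DINS) measures the momentum distribution $n(\vec p)$ of protons in a solid. Reiter, Mayers and Noreland [1] showed how to extract an anisotropic, anharmonic $n(\vec p)$ without a model, and did so for the asymmetric hydrogen bond in potassium binoxalate. Since $n(\vec p)$ is the squared modulus of the Fourier transform of the proton wave function, one may hope to go on to the Born–Oppenheimer potential [2].

At a center of inversion the transform is real, and this step has been carried out along the bond in KDP [3] and in three dimensions in $\mathrm{Rb_3H(SO_4)_2}$ [4]. At an asymmetric site the transform is complex. Refs. [1,3] conclude that its phase cannot be recovered. Ref. [4] requires inversion symmetry, and mentions only a perturbative route to the symmetric part of an asymmetric potential. One is otherwise left comparing the data with distributions calculated from an assumed potential or a simulation [5].

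The general theory of phase retrieval [6] does not remove the difficulty. In one dimension, complex zeros of the transform can be reflected without changing its modulus [7]. In higher dimensions uniqueness is generic for finite arrays [8], but it fails for convolutions and related constructions [9,10]. Uniqueness can be restored by a suitable known reference object [11], or by further data such as the density at all times [12]. A DINS measurement supplies neither.

We show here that the confinement of the proton supplies its own reference. The tail of the wave function contributes a Gaussian wave to the Fourier transform, and its interference with the remainder fixes the phase. We separate the two contributions by adapting the proof of Hardy's uncertainty principle [13]. The result holds for every potential in an infinite-dimensional class, however strong its asymmetry. The work is theoretical, and no measurements or simulations are reported.

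## II. Theory of Measurement

As in Ref. [1], the proton is taken to be in the ground state $\psi>0$ of a single-particle potential $V$, with energy $E$. We set $\hbar$ and the proton mass equal to one. In the impulse approximation one measures the Compton profile

$$J(\hat q,y)=\int n(\vec p)\,\delta(y-\vec p\cdot\hat q)\,d\vec p ,$$

whose Fourier transform is the autocorrelation of $\psi$:

$$\int J(\hat q,y)e^{isy}dy=\Gamma(s\hat q),\qquad \Gamma(\vec s)=\int\psi(\vec r)\psi(\vec r+\vec s)\,d\vec r. \tag{1}$$

A Gaussian and Lorentzian resolution function multiplies (1) by a known factor that never vanishes. The broadened profiles in a dense set of directions therefore determine

$$n(\vec p)=F(\vec p)F(-\vec p),\qquad F(\vec p)=(2\pi)^{-3/2}\int\psi(\vec r)e^{-i\vec p\cdot\vec r}d\vec r. \tag{2}$$

Once $F$ is known, the potential is $V=E+\nabla^2\psi/2\psi$. Translation, inversion and an added constant leave $n$ unchanged, so we fix the origin and the zero of energy by writing

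$$V(\vec r)=\tfrac12\,\vec r\cdot\Omega^2\vec r+v(\vec r). \tag{3}$$

Here $\Omega$ is positive definite, with eigenvalues $\omega_1,\omega_2,\omega_3$ and principal coordinates $x_1,x_2,x_3=z$. These frequencies describe the outer walls of the well, and need not be related to the curvature at its minimum.

We call $V$ *admissible along $z$* if $v$ is bounded and, for large $|z|$, equals a function $w(z)$ of $z$ alone with

$$|w(z)|\le Ce^{-\gamma\omega_3z^2/2}\quad\text{for some }\gamma>1. \tag{4}$$

Thus $v$ is an arbitrary bounded function in a slab of any thickness. We say that there is an *odd resonance along $z$* if

$$j\omega_3=m_1\omega_1+m_2\omega_2,\qquad j+m_1+m_2\ \text{odd}, \tag{5}$$

for integers $j\ge1$ and $m_1,m_2\ge0$. The 2:1 Fermi resonance is an example.

**Theorem 1.** *Let $V$ and $\tilde V$ be admissible along the same axis, and let $V$ have no odd resonance along it. If their momentum distributions are equal, then $\tilde V(\vec r)=V(\vec r)$ or $\tilde V(\vec r)=V(-\vec r)$.*

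Call the frequencies *exceptional* if they are proportional to coprime integers at least one of which is even. Incommensurate frequencies are not exceptional, and neither are three equal ones.

**Theorem 2.** *Consider all potentials (3) with $v$ bounded and compactly supported. Each one whose frequencies are not exceptional is determined within this class, up to inversion, by $n(\vec p)$. For each exceptional set of frequencies, the class contains two smooth potentials with those frequencies that are not related by inversion and have the same $n(\vec p)$.*

**Theorem 3.** *For any frequencies, Theorem 1 becomes false if (4) is required only with some fixed $\gamma<1$.*

The uniqueness statements are proved in Sec. III, and the counterexamples are constructed in Sec. V.

## III. Recovery of the Phase

### A. The harmonic part

Put $U=\tfrac12\vec r\cdot\Omega\vec r$ and let $0<\delta<1$. Since $v$ is bounded, $e^{-(1-\delta)U}$ is a supersolution and $e^{-(1+\delta)U}$ a subsolution of the Schrödinger equation outside a large ball, where $V>E$. The maximum principle gives

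$$c_\delta e^{-(1+\delta)U}\le\psi\le C_\delta e^{-(1-\delta)U}. \tag{6}$$

Hence $F$ and $n$ are entire functions on $\mathbb C^3$, and for real $\vec u$,

$$\ln n(i\vec u)=\vec u\cdot\Omega^{-1}\vec u+o(u^2).$$

The data therefore determine $\Omega$, and $V$ and $\tilde V$ have the same harmonic part.

Choose units with $\omega_3=1$ and write $\vec p=(\vec k,\lambda)$. The transverse momentum $\vec k$ will always be real, while $\lambda=\sigma+i\kappa$ may be complex. Let $\psi(z,\vec k)$ denote the transform of $\psi$ in $x_1,x_2$ only. Let $\chi_m(\vec k)$, $m=(m_1,m_2)$, be the transverse oscillator eigenfunctions in momentum space. They are orthonormal and uniformly bounded, they have parity $(-1)^{m_1+m_2}$, and $\chi_0>0$. Define

$$e_m=m_1\omega_1+m_2\omega_2,\qquad \nu=E-\tfrac12(\omega_1+\omega_2+1),\qquad \mu_m=\nu-e_m .$$

The Schrödinger equation becomes $(h+K)\psi=-v\psi$, where

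$$h=\tfrac12(-\partial_z^2+z^2-1),\qquad K\chi_m=-\mu_m\chi_m .$$

We need three facts about the tail of $\psi$, which are proved in Appendix A. In them $H_\mu$ is the Hermite function, $L$ is a large constant and $\beta>2$.

**(a)** There are constants $c_m$, with $c_0>0$, such that for $z\ge L+1$

$$\psi(z,\vec k)=e^{-z^2/2}\,T(z,\vec k)+O(e^{-\beta z^2/2}),\qquad T=\sum_mc_mH_{\mu_m}(z)\chi_m(\vec k). \tag{7}$$

**(b)** The series $T$ is holomorphic and polynomially bounded for $\operatorname{Re}z>L+1$. In the sector $|\arg z|\le\pi/3$ it is asymptotic to the sum of its nonzero terms with the smallest $e_m$, with $H_\mu(z)$ replaced by $(2z)^\mu$. The same holds if the $c_m$ are multiplied by phases, and for the difference of two such series with the same $\nu$.

**(c)** For each $\vec k$, uniformly as $\lambda\to\infty$ in $\pi/3\le\arg\lambda\le2\pi/3$,

$$F(\lambda,\vec k)\sim c_0\chi_0(\vec k)(-2i\lambda)^\nu G(\lambda),\qquad G(\lambda)=e^{-\lambda^2/2}. \tag{8}$$

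The bounds in (a) and (b) hold both uniformly in $\vec k$ and in the norm $\|\cdot\|$ of $L^2(d\vec k)$. We use the same $L$ and $\beta$ for $V$, $\tilde V$ and their inversions.

### B. The reference wave

Put $\ell=L+2$, and let $Q$ be the quadrant $\sigma\ge\ell$, $\kappa\ge0$. We show that on $Q$

$$F=GA+B,\qquad A(\lambda,\vec k)=\sum_mc_me^{-i\pi\mu_m/2}H_{\mu_m}(\lambda)\chi_m(\vec k), \tag{9}$$

where

$$\|B(\lambda)\|\le Ce^{b\kappa^2},\qquad b=\frac1{2\beta}<\frac14. \tag{10}$$

Using a smooth cutoff in $z$, leave $\psi$ unchanged for $|z|\le L+1$, and replace it for $|z|\ge\ell$ by the first term of (7) or its analogue for negative $z$. Call the result $\phi$. By (7), the transform of $\psi-\phi$ is entire in $\lambda$ and obeys the bound (10). It remains to treat $\phi$.

The new tails solve the harmonic equation exactly. Thus $(h+K)\phi=f$, where $f$ is square integrable and vanishes for $|z|>\ell$. Integrate $\partial_se^{is(h+K)}\phi=ie^{is(h+K)}f$ from $0$ to $\pi/2$ and apply $e^{-i\pi h/2}$. This gives

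$$e^{-i\pi h/2}\phi=e^{i\pi K/2}\phi-i\int_0^{\pi/2}e^{i(\pi/2-t)K}e^{-ith}f\,dt. \tag{11}$$

A quarter period of oscillator evolution is the Fourier transform, so the left side is the transform of $\phi$ in $z$. At a real point $\lambda\ge\ell$, the first term on the right equals $GA$.

Up to a phase depending only on $t$, the kernel of $e^{-ith}$ is

$$(2\pi\sin t)^{-1/2}\exp\!\left[i\,\frac{(\lambda^2+u^2)\cos t-2\lambda u}{2\sin t}\right].$$

For $\lambda\in Q$ and $u\le\ell$, the real part of the exponent is

$$\frac{\kappa(u-\sigma\cos t)}{\sin t}\le\ell\kappa\,\frac{1-\cos t}{\sin t}\le\ell\kappa .$$

The evolution generated by $K$ is unitary, and $(\sin t)^{-1/2}$ is integrable. The last term of (11) is therefore holomorphic inside $Q$, continuous on $Q$, and of norm at most $Ce^{\ell\kappa}$. The identity (11) extends from the real edge to all of $Q$, which proves (9) and (10).

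We also note that $GA$ solves the equation $(h+K)GA=0$ in the real variables $(\lambda,\vec k)$ for $\lambda>\ell$. This equation is elliptic with polynomial coefficients, so $A$ is real-analytic there [14].

### C. Separation of the interference term

A superscript minus will denote the quantity belonging to the inverted state $\psi(-\vec r)$, and a tilde the quantity belonging to $\tilde V$. The equality of the momentum distributions is $FF^-=\tilde F\tilde F^-$. Substituting (9), we obtain on $Q$

$$G^2X+GY+Z=0, \tag{12}$$

where

$$X=AA^--\tilde A\tilde A^-,\qquad Y=AB^-+A^-B-\tilde A\tilde B^--\tilde A^-\tilde B,\qquad Z=BB^--\tilde B\tilde B^- .$$

In the norm of $L^1(d\vec k)$, and apart from powers of $|\lambda|$, these three functions are bounded by $1$, $e^{b\kappa^2}$ and $e^{2b\kappa^2}$ respectively. We use the following lemma, proved in Appendix B.

**Lemma.** *Let $\Phi$ be holomorphic inside $Q$ and continuous on $Q$, with $|\Phi|\le C(1+|\lambda|)^Ne^{C\kappa^2}$. If $\Phi(\ell+i\kappa)=O(e^{-c\kappa^2})$ for some $c>0$, then $\Phi\equiv0$.*

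The lemma applies to $X$ and $Y$ after integration against any bounded function of $\vec k$. On the vertical edge of $Q$, $|G|$ is a constant times $e^{\kappa^2/2}$. There $X=-Y/G-Z/G^2$ has Gaussian decay, so $X\equiv0$. Then $Y=-Z/G$ is $O(e^{-(1/2-2b)\kappa^2})$ on the same edge. Since $b<1/4$, we obtain $Y\equiv0$, and hence $Z\equiv0$. This is the step that fixes the threshold $\gamma>1$.

The three identities together say that, for all numbers $s$ and $t$,

$$(sA+tB)(sA^-+tB^-)=(s\tilde A+t\tilde B)(s\tilde A^-+t\tilde B^-).$$

Choose $s=-B$ and $t=A$. The left side vanishes, and by (9) the result can be written

$$(A\tilde F-\tilde AF)(A\tilde F^--\tilde A^-F)=0. \tag{13}$$

Both factors are real-analytic on the connected set $\lambda>\ell$, $\vec k\in\mathbb R^2$, so one of them vanishes identically. Inverting $\tilde V$ if necessary, we may suppose that it is the first. Analytic continuation in $\lambda$ then gives, for every $\vec k$,

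$$\theta\equiv F/\tilde F=A/\tilde A\qquad(\sigma>\ell). \tag{14}$$

### D. The remaining phase factor

For each $\vec k$, the function $\theta$ is meromorphic in the whole $\lambda$ plane, and by (2)

$$\theta(\lambda,\vec k)\,\theta(-\lambda,-\vec k)=1. \tag{15}$$

Use (14) and (b) in the sector $|\arg\lambda|\le\pi/3$, and (8) in the adjoining sector. They give

$$\theta\sim(c_0/\tilde c_0)(-2i\lambda)^{\nu-\tilde\nu},\qquad-\pi/3\le\arg\lambda\le2\pi/3.$$

Equation (15) covers the opposite half plane. So $\theta$ has finitely many poles and grows at most like a power, and it is a rational function of $\lambda$. Inserting its leading term into (15) gives $\nu=\tilde\nu$ and $(c_0/\tilde c_0)^2=1$. Both constants are positive, so $c_0=\tilde c_0$.

Suppose that $c_m\ne\tilde c_m$ for some $m$, and let $e>0$ be the smallest $e_m$ for which this happens. By (b), as $\lambda\to+\infty$,

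$$\theta-1=\frac{A-\tilde A}{\tilde A}=(-2i\lambda)^{-e}\left[\frac{\chi(\vec k)}{c_0\chi_0(\vec k)}+o(1)\right],\qquad \chi=\sum_{e_m=e}(c_m-\tilde c_m)\chi_m\not\equiv0 .$$

Since $\theta$ is rational, $e$ is a positive integer $j$. The term of order $\lambda^{-j}$ in (15) then requires

$$\chi(-\vec k)=-(-1)^j\chi(\vec k).$$

Hence some mode has $e_m=j$ with $j+m_1+m_2$ odd. This is the resonance (5), which we have excluded.

It follows that $A=\tilde A$, so $\theta\equiv1$ and $\psi=\tilde\psi$. Since also $E=\tilde E$, we have $V=\tilde V$. This proves Theorem 1.

### E. Compactly supported anharmonicity

If $v$ and $\tilde v$ have compact support, the two potentials share $\Omega$ by Sec. III A, and both are admissible along each principal axis. Theorem 1 applies unless there is an odd resonance along all three axes.

In that case there are three integer vectors orthogonal to $(\omega_1,\omega_2,\omega_3)$, the $i$th of which has a positive entry in position $i$ and nonpositive entries elsewhere. They cannot all be parallel, since each would then be a negative multiple of both of the others. The frequencies are therefore proportional to coprime integers. If these integers were all odd, the equation in (5) would force $j+m_1+m_2$ to be even. So the frequencies are exceptional. This proves the first part of Theorem 2.

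## IV. Fitting Procedures and Measurement Errors

Theorem 2 allows the potential itself to be fitted to the data. Take linearly independent, bounded, compactly supported real functions $v_1,\dots,v_d$, and put $v=\sum a_iv_i$ in (3). Let the parameters $a=(\Omega,a_1,\dots,a_d)$ range over a compact set with $\Omega>0$. Suppose that this set contains the true value $a^0$, whose frequencies are not exceptional. Let $\mathcal Z$ be the set of parameter values, at most two, that describe the true potential or its inversion.

**Corollary.** *There are finitely many directions $\hat q_1,\dots,\hat q_N$ and constants $C,\alpha>0$ such that, for all $a$ in the compact set,*

$$\operatorname{dist}(a,\mathcal Z)\le C\Delta(a)^\alpha, \tag{16}$$

*where $\Delta(a)$ is the largest $L^1$ difference between the resolution-broadened profiles of $a$ and $a^0$ in these directions.*

The argument that leads from uniqueness to (16) is a general one for analytic inverse problems; see Cârstea [15]. The Hamiltonians have a common form domain and a simple isolated ground state, so $\psi_a$ is analytic in $a$ as a square-integrable function [16]. The functions $\Gamma_a(\vec s)-\Gamma_{a^0}(\vec s)$, indexed by $\vec s$, thus extend holomorphically to a common complex neighborhood of the parameter set. By Theorem 2, their common real zeros lie in $\mathcal Z$.

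On a relatively compact open set, the common zeros of a family of holomorphic functions are those of finitely many of its members [17]. Let these correspond to the points $s_i\hat q_i$. Łojasiewicz's inequality states that, on a compact set, the modulus of a real-analytic function is at least a constant times a power of the distance to its zero set [18]. Apply it to

$$\sum_i\left[\Gamma_a(s_i\hat q_i)-\Gamma_{a^0}(s_i\hat q_i)\right]^2 .$$

By (1), and because the resolution factor is nonzero at each $s_i$, this sum is at most a constant times $\Delta(a)^2$. This proves (16).

Consequently, if the measured profiles have errors at most $\epsilon$, every fit that matches them to within $\epsilon$ lies within $C(2\epsilon)^\alpha$ of the true potential or its inversion.

The argument gives no values for $N$, $C$ or $\alpha$. In particular, one should not assume that three perpendicular scattering planes suffice. Contrary to a statement in Ref. [1], they do not fix all the sixth-order coefficients of the expansion used there. In the scaled variables of that paper, the term $H_6(y)(\hat q_x\hat q_y\hat q_z)^2$ vanishes on all three planes.

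## V. Results for Resonant and Slowly Decaying Potentials

Both counterexamples use the classical fact that inverting one factor of a convolution preserves the modulus of the transform [9]. A version with differential operators is due to Novikov and Xu (see [10]). What must be arranged here is that the functions are positive and have the required tails. A smooth positive $\psi$ with such tails is the ground state of $E+\nabla^2\psi/2\psi$.

### A. Exceptional frequencies

Choose units and labels so that the $\omega_j$ are coprime integers, with $\omega_1$ even and $\omega_2$ odd. Put

$$N_j=2\omega_1\omega_2\omega_3/\omega_j,\qquad (l_1,l_2,l_3)=(\omega_2,\ N_2-\omega_1,\ 0),$$

$$P_0=\sum_jH_{N_j}(\sqrt{\omega_j}\,x_j),\qquad P_1=\prod_jH_{l_j}(\sqrt{\omega_j}\,x_j).$$

Then $P_0$ is even, $P_1$ is odd, and $P_0e^{-U}$ and $P_1e^{-U}$ are oscillator eigenfunctions with the same energy $E$. Since the $N_j$ are even and $\sum l_j/N_j=1$, we have $P_0>0$ and $|P_1|\le CP_0$ outside a ball.

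Let $b_N(s)=\partial_t^Ne^{t^2+2ts}|_{t=0}$. The generating function of the Hermite polynomials gives $P_ie^{-U}=D_ie^{-U}$, where

$$D_0=\sum_jb_{N_j}(-\partial_j/\sqrt{\omega_j}),\qquad D_1=\prod_jb_{l_j}(-\partial_j/\sqrt{\omega_j}).$$

For even $N$, $b_N$ is an even polynomial with positive coefficients, so $b_N(s)\ge c(1+|s|)^N$.

We first construct an even function $g$, proportional to $e^{-U}$ outside a ball, with $D_0g>0$ everywhere. Take $g=e^{-W}$, where $W$ is a function of $U$ with

$$dW/dU=\delta+(1-\delta)\,\zeta(U/U_0).$$

Here $\zeta$ rises smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. The spatial derivatives of $W$ of orders $2$ to $\max N_j$ are bounded uniformly for $0<\delta\le1$ and $U_0\ge1$. Let $\Lambda(\vec r)$ be the largest of their moduli. Expanding the derivatives of $e^{-W}$ gives

$$e^WD_0g\ge c\sum_j(1+|\partial_jW|)^{N_j}-C\Lambda\sum_j(1+|\partial_jW|)^{N_j-2}.$$

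For $U\le U_0$ we have $\Lambda=O(\delta)$, so the right side is positive if $\delta$ is small. For $U\ge U_0$ we have $|\nabla W|\ge c\delta\sqrt{U_0}$, so it is also positive if $U_0$ is then taken large.

Now let $\eta\ne0$ be real, odd, smooth and compactly supported, and define

$$\psi_\pm=(D_0+\tau D_1)(g\pm\tau\eta). \tag{17}$$

Outside a ball, both functions equal the same positive multiple of $(P_0+\tau P_1)e^{-U}$. For small $\tau\ne0$ they are positive everywhere, and their potentials are exactly harmonic outside that ball. The transform of $g$ is real and that of $\eta$ is imaginary, so $\psi_+$ and $\psi_-$ have the same norm and the same momentum distribution.

The two functions differ, because a nonzero differential operator with constant coefficients cannot annihilate $\eta$. They are not inversions of each other, because their common tail is not even. No translation can relate them, since their harmonic parts have the same center. This completes the proof of Theorem 2.

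### B. Slowly decaying anharmonicity

Take $\omega_3=1$ and use the harmonic ground state in the transverse directions. Along $z$, let $g=e^{-z^2}$, and let $\eta\ne0$ be real, odd, smooth and compactly supported. For small $\tau\ne0$ the functions $g\pm\tau\eta$ are positive. So are the convolutions

$$\psi_1=(g+\tau\eta)*(g+\tau\eta),\qquad\psi_2=(g+\tau\eta)*(g-\tau\eta),$$

and their transforms have the same modulus. The function $\psi_2$ is even, whereas $\psi_1$ has the nonzero odd part $2\tau\,g*\eta$.

Since $g*g$ is proportional to $e^{-z^2/2}$, each $\psi_i$ is proportional to $e^{-z^2/2}(1+u_i)$, where $u_i$ and its first two derivatives are $O(e^{-z^2/2+C|z|})$. The anharmonic parts of the potentials are

$$w_i=\frac{u_i''-2zu_i'}{2(1+u_i)},$$

and they satisfy the bound in (4) for every $\gamma<1$. A symmetric and an asymmetric site thus give identical momentum distributions. This proves Theorem 3.

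## VI. Conclusion

We have shown that inversion symmetry is not needed for the momentum distribution to determine the proton potential. Harmonic confinement at large distances is enough, whatever the shape of the well inside, apart from exceptional frequency ratios that we have identified completely. The quantity measured in Ref. [1] can thus fix an asymmetric potential, rather than only test a model of it.

The result has limits. The hypothesis concerns a region that the proton rarely visits. Theorem 3 shows that some such hypothesis is unavoidable, and the constants in (16) may well be unfavorable. We have not treated the borderline $\gamma=1$, or Gaussian tails of $v$ that depend on all three coordinates. We have also assumed a single pure ground state, with all sites equivalent under translation or inversion. A crystal with several site orientations gives a sum of distributions, which must be resolved before the theorems apply. For that reason we make no claim about the particular potential in potassium binoxalate.

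## Appendix A: The Tail of the Wave Function

We use the following properties of the Hermite function [19]. The function $H_\mu(z)e^{-z^2/2}$ solves $hy=\mu y$. One has $H_\mu(z)\sim(2z)^\mu$ uniformly in $|\arg z|\le\pi/2$. For $a>0$, $H_{-a}(z)$ is a positive constant times $\int_0^\infty t^{a-1}e^{-t^2-2zt}dt$.

Choose $L\ge1$ so large that $v=w$ for $|z|\ge L$, that $L^2-1>2\nu$, and that $2\int_L^\infty(t-L)|w(\pm t)|\,dt\le1/3$. Put $y_m=H_{\mu_m}e^{-z^2/2}$. Since $y_m''=(z^2-1-2\mu_m)y_m$ and $y_m\to0$, each $y_m$ is positive and decreasing for $z\ge L$.

The component $\psi_m(z)$ of $\psi$ along $\chi_m$ is a square-integrable solution of $(h+w-\mu_m)\psi_m=0$ for $z>L$. Such a solution is unique up to a factor, so $\psi_m=c_my_mu_m$, where

$$u_m(z)=1+2\int_z^\infty\!ds\int_s^\infty\!dt\,\frac{y_m(t)^2}{y_m(s)^2}\,w(t)u_m(t).$$

The ratio in the integrand is at most one, so the integral operator has norm at most $1/3$ on bounded functions. Iteration gives, uniformly in $m$,

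$$|u_m-1|\le\min\left(\tfrac12,\ Ce^{-\gamma z^2/2}\right). \tag{A1}$$

Positivity of $\psi$ gives $c_0>0$. By (6) the numbers $\psi_m(L)$ are bounded, and hence so are the numbers $c_mH_{\mu_m}(L)$.

To sum over $m$, let $I_a=\int_0^\infty t^{a-1}e^{-t^2-2Lt}dt$. Integration by parts and the inequality $2t\le1+t^2$ give

$$aI_a=2I_{a+2}+2LI_{a+1}\le(2+L)I_{a+2}+LI_a .$$

Hence $I_{a-2N}/I_a\le C_Na^{-N}$ for large $a$. Using $e^{-2st}\le C_N(st)^{-2N}$ with $s=\operatorname{Re}z-L$, we find for $\operatorname{Re}z\ge L+1$ and large $a$

$$\frac{|H_{-a}(z)|}{H_{-a}(L)}\le C_Na^{-N}(\operatorname{Re}z)^{-2N}.$$

The number of modes with $e_m\le a$ is $O(a^2)$. So for each $N\ge3$, the sum of $|c_mH_{\mu_m}(z)|$ over all but finitely many $m$ is $O((\operatorname{Re}z)^{-2N})$. The remaining terms obey $H_\mu\sim(2z)^\mu$. This proves (b). Together with (A1), it proves (a) for any $\beta$ with $2<\beta<1+\gamma$.

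For (c), put $\xi=-i\lambda$, so that $|\arg\xi|\le\pi/6$ and $|G|\ge e^{\kappa^2/3}$. In

$$F=(2\pi)^{-1/2}\int\psi(z,\vec k)e^{\xi z}dz,$$

the range $z<L+1$ and the error term in (7) contribute $O(e^{\kappa^2/4})$. What remains is

$$G\,(2\pi)^{-1/2}\int_{L+1}^\infty T(z,\vec k)\,e^{-(z-\xi)^2/2}dz .$$

Move the contour to the segment from $L+1$ to $\xi$, followed by the horizontal ray from $\xi$. The new contour lies in $|\arg z|\le\pi/6$. For large $|\xi|$, the Gaussian factor on it is at most $e^{-c|z-\xi|^2}$ in modulus. By (b), $T(z,\vec k)/(2\xi)^\nu$ is bounded there by a polynomial in $|z-\xi|$, and it tends to $c_0\chi_0(\vec k)$ for bounded $z-\xi$. Dominated convergence gives (8).

## Appendix B: Proof of the Lemma

Put $\xi=\lambda-\ell$ and $\Phi_1=\Phi/(1+\xi)^N$. Then $|\Phi_1|\le C_0e^{C\kappa^2}$ in the first quadrant of the $\xi$ plane. Enlarging $C_0$ if necessary, we have $|\Phi_1|\le C_0$ on both edges.

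Following Hardy [13], consider $\Phi_1e^{i\delta\xi^2}$ with $\delta>0$. It is bounded by $C_0$ on the vertical edge and in the sector $C\kappa\le2\delta\operatorname{Re}\xi$. The rest of the quadrant is a sector of opening less than $\pi/2$, in which the function has order at most two. The Phragmén–Lindelöf theorem [20] gives the same bound there. Letting $\delta\to0$, we find that $\Phi_1$ is bounded in the whole quadrant.

The function $\Phi_1(\sqrt x)$ is then bounded and holomorphic in the upper half plane, and it is $O(e^{-c|x|})$ on the negative real axis. Therefore

$$\int_{-\infty}^\infty\frac{\ln|\Phi_1(\sqrt x)|}{1+x^2}\,dx=-\infty .$$

This integral is finite for every nonzero bounded holomorphic function in the half plane [20]. Hence $\Phi\equiv0$.
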